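# A short proof of the sharp threshold for bootstrap percolation in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In three-neighbour bootstrap percolation on the grid $[n]^3$, each site is infected initially with probability $p$, and afterwards a site becomes infected once three of its neighbours are. Balogh, Bollobás and Morris proved that the critical probability for infecting the whole grid is $(\lambda+o(1))/\log\log n$, where $\lambda$ is an explicit integral. We give a short and self-contained proof of their theorem. Its main step is an induction on the size of a rectangle, in increments of bounded size, which replaces the method of hierarchies. The only results quoted without proof are the inequalities of Harris and of van den Berg and Kesten.

## 1. Introduction

The subject of this paper is the three-neighbour bootstrap process on the grid $[n]^3=\{1,\dots,n\}^3$. Let $A$ be a random set containing each site independently with probability $p$. The sites of $A$ are infected at the start, a further site becomes infected as soon as it has three infected neighbours, and no site recovers. We say that $A$ *percolates* if the whole grid is infected in the end. The probability of this event increases with $p$, and the *critical probability* $p_c([n]^3,3)$ is the value at which it equals $1/2$. The $r$-neighbour process on $[n]^d$ and its critical probability are defined in the same way.

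The model is due to Chalupa, Leath and Reich [7], and its rigorous study on the lattice began with van Enter [9] and Schonmann [14]. The order of $p_c([n]^d,r)$ was found by Aizenman and Lebowitz [1] for $r=2$, by Cerf and Cirillo [5] for $d=r=3$, and by Cerf and Manzo [6] for all $2\le r\le d$. Holroyd [12] obtained the first sharp threshold, $p_c([n]^2,2)\sim\pi^2/(18\log n)$, and later treated the modified model in every dimension [13]. Balogh, Bollobás and Morris [3] settled the case $d=r=3$, and with Duminil-Copin [2] they went on to the general case.

To state the theorem of [3], let $\beta=\beta(x)$ be the positive root of

$$\beta^2=(1-x^2)\beta+x^2(1-x),\qquad 0<x<1,\tag{1}$$

and set

$$g(z)=-\log\beta(e^{-z}),\qquad \lambda=\int_0^\infty g(z)\,dz.$$

This is the constant $\lambda(3,3)\approx0.4039$ of [3], where $\beta$ is written as a function of $u=1-x$.

**Theorem 1** (Balogh, Bollobás and Morris). *As $n\to\infty$,*

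$$p_c([n]^3,3)=\frac{\lambda+o(1)}{\log\log n}.$$

*More precisely, for each fixed $\varepsilon>0$, the probability that $A$ percolates tends to $1$ if $p\log\log n\ge\lambda+\varepsilon$, and to $0$ if $p\log\log n\le\lambda-\varepsilon$.*

The difficult half is the lower bound on $p_c$. As in [3], we obtain it by studying a *slab* $\mathbb Z^2\times[k]$, where $k\ge2$, with everything outside the slab regarded as infected. Thus the sites in layers $1$ and $k$ have threshold $2$, meaning that they need two infected neighbours in the slab, and the others have threshold $3$.

A *droplet* is a finite, non-empty, connected set of sites which becomes completely infected when the process is confined to it. A droplet $X$ of the slab *spans* the smallest rectangle $R\subset\mathbb Z^2$ with $X\subset R\times[k]$. Let $P(a,b)$ be the probability that a given $a\times b$ rectangle is spanned by some droplet, and let $q=-\log(1-p)$.

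**Theorem 2.** *For every $\varepsilon>0$ there are constants $B>0$ and $k\ge2$ such that, with $m=\lfloor B/q\rfloor$, the following hold for all sufficiently small $p$.*

(a) *If $m\le\max\{a,b\}\le2m$, then $P(a,b)\le e^{-2(\lambda-\varepsilon)/q}$.*

(b) *$\sum_{a,b\le m}a^2b^2P(a,b)=O(p)$.*

In [2, 3], estimates like (a) are proved by recording the whole history of a droplet in a *hierarchy*, a tree of rectangles whose sizes differ on the scale $1/p$. We look only a bounded distance into the past. Either a droplet grew from a single droplet whose semi-perimeter is smaller by a constant, or, up to a bounded error, it was formed by a merger of several droplets.

In the first case the frame between the two rectangles has bounded width. The configurations that make crossing estimates hard (infected sites in the corners, pairs of nearby infected sites, cooperation between the top and the bottom of the slab) are then so unlikely that we can discard them. In the second case no crossing estimate is needed. Our induction hypothesis has the form $P\le p^9e^{-W}$ with $W$ subadditive, so a merger gains a second factor $p^9$, and this pays for the error and for the positions of the pieces. The factor $p^9$ also gives (b) at once. To deduce Theorem 1, we then only have to show that a block of slabs is crossed with probability at most $1/2$.

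Many of the ingredients come from earlier work. The cost $W$ is a discrete version of Holroyd's variational functional, and the use of convexity and of disjointly occurring droplets is also his [12]. Thick slabs and L-shaped gaps are from [3]. Working in strips of bounded width, where infected sites are isolated, is the idea by which [2] simplified the crossing estimate of [3]. The authors of [2] point to similar ideas of Duminil-Copin and Holroyd (see [8]). Cutting a cube into slabs and counting chains of droplets is the method of Cerf and Cirillo [5] (see also [6, 13]). The upper bound follows the scheme of [3, 12, 13, 14]. Hartarsky and Teixeira [11] have already avoided hierarchies in two dimensions, by a comparison with a local growth process which yields much finer estimates there. What is new here, as far as we know, is the induction with bounded steps, and the short arguments in Sections 4.2 and 5 that go with it. Unlike [2], we treat only the case $d=r=3$.

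Section 2 contains the basic tools, and Section 3 the upper bound. We prove Theorem 2 in Section 4, and complete the proof of Theorem 1 in Section 5.

## 2. Tools and notation

We take $A$ to be a random subset of all of $\mathbb Z^3$. A set is *occupied* if it meets $A$, and *vacant* otherwise, so a set of $y$ sites is vacant with probability $e^{-qy}$. Note that $q\ge p$, and that $q\sim p$ as $p\to0$. Rectangles and boxes have sides parallel to the axes, and their side lengths count sites. The *semi-perimeter* of an $a\times b$ rectangle $R$ is $\phi(R)=a+b$. For a finite set $X\subset\mathbb Z^3$, let $\operatorname{diam}(X)$ be the longest side of the smallest box containing $X$.

Let $E_1,\dots,E_j$ be increasing events depending on finitely many sites. They *occur disjointly* if there are pairwise disjoint sets $A_1,\dots,A_j\subset A$ such that $E_i$ holds for the configuration $A_i$, for each $i$.

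**Harris's inequality** [10]. *The probability that $E_1,\dots,E_j$ all occur is at least $\prod_i\mathbb P(E_i)$.*

**The van den Berg–Kesten inequality** [4]. *The probability that $E_1,\dots,E_j$ occur disjointly is at most $\prod_i\mathbb P(E_i)$.*

Let $f(z)=-\log(1-e^{-z})$, and recall that $\int_0^\infty f=\pi^2/6<2$.

**Lemma 3.** *The function $g$ is positive, strictly decreasing and convex on $(0,\infty)$, and $0<\lambda<1$.*

*Proof.* It follows from (1) that $1-x^2<\beta<1$. Hence $0<g(z)<f(2z)$, and $0<\lambda<1$. Differentiating (1) twice gives

$$(2\beta-1+x^2)\,\beta'=-x(2\beta-2+3x),$$

$$(2\beta-1+x^2)\,\beta''=-2(\beta'+x)^2-2(\beta-1+3x-x^2).$$

Since $\beta>1-x^2$, the factor on the left is positive, and both $2\beta-2+3x$ and $\beta-1+3x-x^2$ exceed $3x-2x^2>0$. So $\beta'<0$ and $\beta''<0$. Therefore $z\mapsto\beta(e^{-z})$ is strictly increasing and concave, and the lemma follows. $\square$

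The next lemma, which is a case of Lemma 6 of [3], explains where $g$ comes from. Let $U_1,\dots,U_w$ and $V_1,\dots,V_{w-1}$ be disjoint sets of $y$ sites each, where $w,y\ge1$. There is a *gap* at $i\in[w-1]$ if $U_i\cup V_i\cup U_{i+1}$ is vacant.

**Lemma 4.** *The probability $\pi_w$ that there is no gap satisfies*

$$e^{-wg(qy)}\le\pi_w\le e^{-(w-1)g(qy)}.$$

*Proof.* Let $x=e^{-qy}$ and $\pi_0=\pi_1=1$. If $w\ge2$ and there is no gap, then either $U_1\cup V_1$ is occupied, or it is vacant and $U_2$ is occupied. This gives

$$\pi_w=(1-x^2)\pi_{w-1}+x^2(1-x)\pi_{w-2}.$$

By (1) and induction, $\beta^w\le\pi_w\le\beta^{w-1}$. $\square$

We shall consider droplets both in a slab and in $\mathbb Z^3$, where all thresholds equal $3$. Call an ordering of a finite set of sites *legal* if every site either belongs to $A$ or is preceded by at least as many of its neighbours as its threshold. A droplet is thus a non-empty connected set with a legal ordering.

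Add the sites of a legally ordered set one at a time. Two facts will be used repeatedly.

- At every stage, each connected component of the current set is a droplet.
- When a site $v$ is added, its component consists of $v$ and at most six earlier components, each containing a neighbour of $v$.

**Lemma 5** (Aizenman and Lebowitz [1]). *If $X$ is a droplet and $m\le\operatorname{diam}(X)$ is a positive integer, then $X$ contains a droplet $Y$ with $m\le\operatorname{diam}(Y)\le2m$.*

*Proof.* Add the sites of $X$ in a legal order. Let $Y$ be the first component of diameter at least $m$ to appear, and let $v$ be the site just added. The earlier components have diameter at most $m-1$, so all of $Y$ is within $\ell^\infty$-distance $m-1$ of $v$. $\square$

## 3. The upper bound

In this section we prove the following half of Theorem 1.

**Theorem 6.** *Let $0<\varepsilon<(1-\lambda)/3$ and $q=(\lambda+3\varepsilon)/\log\log n$. Then $A$ percolates in $[n]^3$ with probability tending to $1$.*

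We shall grow a box one face at a time. Given a rectangle $R$, consider the process on $R\times\{1,2\}$ in which a site of the first layer becomes infected when it has two infected neighbours, while the second layer never changes. Say that $R$ is *filled* if the whole first layer becomes infected, and *filled unaided* if this happens even when the second layer is deleted. Both events are increasing.

We apply these terms to the rectangle lying just beyond a face of a box in $\mathbb Z^3$, with the second layer on the side away from the box. If the box is infected and this rectangle is filled, then the three-neighbour process infects the rectangle too.

**Lemma 7.** *Let $\varepsilon>0$, let $p$ be sufficiently small, and put $\theta=e^{-2(\lambda+\varepsilon)/q}$. Let $R$ be an $a\times b$ rectangle with $a\le b\le a+1$. Then $R$ is filled with probability at least $\theta$, and for every $\ell\in[a]$,*

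$$\mathbb P(R\text{ is not filled})\le\exp\big(-\theta\lfloor a/\ell\rfloor^2\big)+2b^2e^{-q\ell}.\tag{2}$$

*Both statements hold for filling unaided if $\theta$ is replaced by $e^{-7/q}$.*

*Proof.* Fix an integer $w\ge1$. Suppose that a subrectangle of height $y$ is infected in the first layer. Let $U_1,\dots,U_w$ be the next $w$ columns of height $y$ to its right, and let $V_i$ be the copy of $U_i$ in the second layer.

If there is no gap and $U_w$ is occupied, then $U_1,\dots,U_w$ become infected in turn. Indeed, once the preceding column is infected, some site of $U_i$ lies in $A$ or has two infected neighbours, and from there the infection spreads along $U_i$. By Lemma 4 and Harris's inequality, this event has probability at least $e^{-wg(qy)-f(qy)}$. The same applies to rows.

Write $a=a_0+jw$, where $j=\max\{0,\lfloor a/w\rfloor-1\}$. Require that an $a_0\times(a_0+b-a)$ rectangle in a corner of the first layer be contained in $A$. This rectangle has at most $4w^2$ sites. Then, in each of $j$ rounds, add $w$ columns and $w$ rows as above. In round $i$ these have length at least $iw$. The steps use disjoint sets of sites, so $R$ is filled with probability at least

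$$p^{4w^2}\exp\Big(-2\sum_{i\ge1}\big(wg(qiw)+f(qiw)\big)\Big)\ge p^{4w^2}\exp\Big(-\frac2q\Big(\lambda+\frac2w\Big)\Big).$$

For fixed $w>2/\varepsilon$ and small $p$, this is at least $\theta$. For $w=1$ the second layer is not used, and the bound is at least $e^{-7/q}$.

To prove (2), choose $\lfloor a/\ell\rfloor^2$ disjoint $\ell\times\ell$ squares in $R$. Suppose that one of them is filled, and that every horizontal or vertical segment of $\ell$ sites in the first layer is occupied. Then $R$ is filled. There are at most $2b^2$ such segments, so (2) follows. The unaided case is identical. $\square$

*Proof of Theorem 6.* Let

$$N=\lceil e^{(\lambda+2\varepsilon)/q}\rceil,\qquad M=\lceil e^{7/q}\rceil.$$

Since $\log n=e^{(\lambda+3\varepsilon)/q}\le e^{1/q}$, we have $N/q=o(\log n)$ and $M=(\log n)^{O(1)}$.

Enlarge $[1]^3$ to $[M]^3$ by adding faces in the three directions cyclically. Each added face is an $a\times b$ rectangle with $a\le b\le a+1$, and both of its layers lie in $[M+1]^3$. At most $3N$ of these faces have $a<N$, and each of them is filled with probability at least $\theta$. For the others, $\theta a^2\ge e^{2\varepsilon/q}$. Taking $\ell=\lceil q^{-3}\rceil$ in (2), we see that each of them fails to be filled with probability at most $(1+2M^2)e^{-1/q^2}\le M^{-2}$.

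By Harris's inequality, the sites of $A$ in $[M+1]^3$ therefore infect $[M]^3$ with probability at least

$$p\,\theta^{3N}(1-M^{-2})^{3M}=e^{-O(N/q)}\ge1/n.$$

The grid contains at least $n^2$ disjoint translates of $[M+1]^3$. So, with probability at least $1-e^{-n}$, some cube of side $M$ becomes infected.

Next apply the unaided form of (2) with $\ell=\lceil e^{2/q}\rceil$. An $M\times M$ square fails to be filled unaided with probability at most

$$\exp(-e^{3/q}/5)+2M^2\exp(-qe^{2/q})\le n^{-4}.$$

Hence, with probability at least $1-3/n$, every such square in $[n]^3$ is filled unaided. In that case an infected box with all sides at least $M$ can be extended across any face that is not on the boundary of the grid, since the adjacent rectangle is a union of $M\times M$ squares. So the infected cube grows to fill $[n]^3$. $\square$

## 4. Percolation in a slab

In this section we prove Theorem 2. Throughout, droplets are droplets of the slab $\mathbb Z^2\times[k]$. We write $I(R)$ for the event that the rectangle $R$ is spanned, and $P(R)$ for its probability. This event is increasing and depends only on $R\times[k]$.

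Given $\varepsilon>0$, choose $\eta$ and $B$ with $0<2\eta<B/3$ and

$$\int_{2\eta}^{B/3}g(z)\,dz\ge\lambda-\varepsilon.\tag{3}$$

Define

$$h(y)=g(qy+\eta),\qquad L=g(\eta),\qquad c=g(4B)-g(4B+\eta)>0.$$

By Lemma 3, $h$ is positive, decreasing, convex and at most $L$ on $[0,\infty)$. By convexity $g(z)-g(z+\eta)$ is non-increasing, so

$$g(qy)\ge h(y)+c\qquad\text{for }0<y\le4B/q.\tag{4}$$

Next choose an integer $T\ge40$, and then an integer $k\ge2$, so large that

$$2(7T+1)^4\le T^5,\qquad 32e^{4(L+c)-cT}\le T^{-5},\qquad 4(1-e^{-56BT})^{\lfloor k/2\rfloor}\le T^{-5}e^{-7TL}.\tag{5}$$

Finally, let $p$ be sufficiently small. Implicit constants may depend on $\eta,B,T$ and $k$, but not on $p$ or on the rectangles under consideration.

### 4.1. The cost of a rectangle

Consider lattice paths which start at $(0,0)$ and move rightwards and upwards. The step from $(x,y)$ to $(x+1,y)$ costs $h(y)$, and the step from $(x,y)$ to $(x,y+1)$ costs $h(x)$. For integers $a,b\ge0$, let $W(a,b)$ be the infimum of the total cost over paths ending at a point $(x,y)$ with $x\ge a$ and $y\ge b$. Then $W(0,0)=0$, and $W$ is non-decreasing in each variable. For an $a\times b$ rectangle $R$, put $W(R)=W(a,b)$.

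**Lemma 8.** *For all integers $a,b,s,t\ge0$,*

(a) $W(a+s,b+t)\le W(a,b)+s\,h(b)+t\,h(a)$;

(b) $W(a+s,b+t)\le W(a,b)+W(s,t)$;

(c) $W(a,b)\ge2\sum_{i=1}^{\lfloor(a+b)/2\rfloor}h(i)$.

*Proof.* For (a), append $s$ horizontal and $t$ vertical steps to a path. For (b), append a translate of a second path. In both cases we use that $h$ is decreasing.

For (c), define a symmetric function $\Psi$ by setting, for $x\le y$,

$$\Psi(x,y)=\Psi(y,x)=\sum_{i=0}^{x-1}\big(h(i)+h(i+1)\big)+(y-x)h(x).$$

We claim that no step increases $\Psi$ by more than its cost. By symmetry, it suffices to consider vertical steps from $(x,y)$ with $x\le y$, and horizontal steps from $(x,y)$ with $x<y$. The former increase $\Psi$ by exactly $h(x)$. The latter increase it by

$$h(x)+(y-x)\big(h(x+1)-h(x)\big),$$

which is at most $h(y)$ by convexity. So a path ending at $(x,y)$ costs at least $\Psi(x,y)$. As $h$ is decreasing, $\Psi(x,y)\ge2\sum_{i=1}^{\lfloor(x+y)/2\rfloor}h(i)$, and (c) follows. $\square$

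### 4.2. Crossing a frame

The following lemma is the only crossing estimate we need.

**Lemma 9.** *Let $S\subset R$ be rectangles of dimensions $a\times b$ and $(a+s)\times(b+t)$, where $T\le s+t\le7T$ and $\phi(R)\le4B/q$. Then*

$$\mathbb P\big(I(S)\cap I(R)\big)\le T^{-5}e^{-s\,h(b)-t\,h(a)}P(S).$$

*Proof.* Call $(R\setminus S)\times[k]$ the *frame*. Extending the edges of $S$ cuts the frame into four *sides* and four *corners*, some of which may contain no sites. Say that the frame is *regular* if

(i) the corners are vacant;

(ii) no two sites of $A$ in the frame are within $\ell^1$-distance $2$ of each other;

(iii) some two consecutive layers of the frame are vacant.

The corners contain $stk=O(1)$ sites, and each layer of the frame contains at most $(s+t)\phi(R)\le28BT/q$ sites. Hence (i) and (ii) each fail with probability $O(p)$, while (iii) fails with probability at most $(1-e^{-56BT})^{\lfloor k/2\rfloor}$. By (5),

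$$\mathbb P(\text{the frame is not regular})\le\tfrac12T^{-5}e^{-7TL}\le\tfrac12T^{-5}e^{-s\,h(b)-t\,h(a)}.\tag{6}$$

Consider a side of width $w$. Number its vertical planes $1,\dots,w$, moving away from $S$, and let *line* $(i,z)$ be the set of its sites in plane $i$ and layer $z$. Two of the sides have lines of length $b$ and widths adding up to $s$. The other two have lines of length $a$ and widths adding up to $t$.

For $i\in[w-1]$, the side has a *lower gap* at $i$ if the lines $(i,1)$, $(i,2)$ and $(i+1,1)$ are vacant. It has an *upper gap* at $i$ if the lines $(i,k)$, $(i,k-1)$ and $(i+1,k)$ are vacant. It is *blocked* if it has a gap of each kind.

```
layer k       .  .  .  o  o  .
layer k-1     .  .  .  o  .  .
              .  .  .  .  .  .
layer j+1     o  o  o  o  o  o
layer j       o  o  o  o  o  o
              .  .  .  .  .  .
layer 2       .  o  .  .  .  .
layer 1       .  o  o  .  .  .
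plane         1  2  3  4  5  6
```

*Figure 1. A blocked side of a regular frame, in cross-section. Each symbol is a line, and those marked `o` are vacant.*

**Claim.** *If the frame is regular and some side is blocked, then $R$ is not spanned.*

*Proof.* Suppose that a droplet $X$ spans $R$, and fix a legal ordering of $X$. We may assume that the right-hand side is blocked, and choose coordinates so that its planes are given by $v_1=1,\dots,w$. Let it have a lower gap at $i$, let layers $j$ and $j+1$ of the frame be vacant, and put

$$H=\{v\in\mathbb Z^3: v_1\ge i,\ 1\le v_3\le j+1\}.$$

Note that $X\cap H$ lies in the frame. We show that $X\cap H\subset A$.

If not, let $v$ be the first site of $X\cap H$ that is not in $A$. Call a neighbour of $v$ in $\mathbb Z^3$ *helpful* if it precedes $v$ in $X$ or lies outside the slab. Then $v$ has at least three helpful neighbours. Those in $H$ belong to $A$ and to the frame, so by (ii) there is at most one of them. Hence $v$ has at least two neighbours outside $H$. This forces $v_1=i$ and $v_3\in\{1,j+1\}$, and then $v$ has exactly two neighbours outside $H$.

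So $v$ has a neighbour in $H$ which belongs to $A$ and to the frame. If $v_3=1$, this neighbour lies in a corner or on one of the three lines of the gap. If $v_3=j+1$, it lies in layer $j$ or $j+1$. All these sets are vacant, so we have a contradiction.

The same argument applies, upside down, to the upper gap and the layers $j,\dots,k$. Consequently every site of $X$ with $v_1\ge w-1$ belongs to $A$. But $X$ is connected and spans $R$, so it contains two adjacent sites with first coordinates $w-1$ and $w$. This contradicts (ii). $\square$

By Lemma 4 and (4), a side of width $w\ge1$ with lines of length $y$ fails to be blocked with probability at most

$$2e^{-(w-1)g(qy)}\le2e^{L+c}e^{-w(h(y)+c)}.$$

The bound on the right is trivially valid for $w=0$ as well. The four sides are disjoint, so by (5),

$$\mathbb P(\text{no side is blocked})\le16e^{4(L+c)-cT}e^{-s\,h(b)-t\,h(a)}\le\tfrac12T^{-5}e^{-s\,h(b)-t\,h(a)}.\tag{7}$$

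By the claim, $I(R)$ implies one of the events in (6) and (7). These depend only on the frame, and so are independent of $I(S)$. The lemma follows. $\square$

### 4.3. Proof of Theorem 2

We first describe how a droplet looks shortly before it is complete.

**Lemma 10.** *Let $X$ be a droplet spanning an $a\times b$ rectangle $R$ with $\phi(R)>7T$. Then for some $1\le j\le6$ there are disjoint droplets $Y_1,\dots,Y_j\subset X$, spanning rectangles $S_i$ of dimensions $a_i\times b_i$, such that $T\le\phi(S_i)\le\phi(R)-T$ for each $i$, and*

$$\Big(a-\sum_i a_i\Big)^++\Big(b-\sum_i b_i\Big)^+\le7T.\tag{8}$$

*Proof.* By the width, height and semi-perimeter of a droplet we mean those of the rectangle it spans. Add the sites of $X$ in a legal order, and let $Y$ be the first component to appear whose semi-perimeter exceeds $\phi(R)-T$. It consists of one site and at most six earlier components, each of semi-perimeter at most $\phi(R)-T$. Let $Y_1,\dots,Y_j$ be those of semi-perimeter at least $T$.

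The width of a connected set is the number of values taken by its first coordinate. So the width of $Y$ is at most $1$ plus the sum of the widths of its earlier components, and the same holds for the height. Hence the left-hand side of (8) is at most $(T-1)+2+6(T-1)\le7T$, where the three terms account for the difference between $X$ and $Y$, the new site, and the discarded components. Since $\phi(R)>7T$, we must have $j\ge1$. $\square$

We now come to the induction.

**Proposition 11.** *If $p$ is sufficiently small, then every rectangle $R$ with $T\le\phi(R)\le4B/q$ satisfies*

$$P(R)\le p^9e^{-W(R)}.$$

*Proof.* We use induction on $\phi(R)$. Suppose first that $\phi(R)\le7T$, and let $X$ be a droplet spanning $R$. The longer side of $R$ has length at least $20$, so $X$ meets ten disjoint pairs of consecutive planes perpendicular to that side. In a legal ordering, the first site of $X$ in such a pair of planes is preceded by at most one of its neighbours, and so belongs to $A$. Thus $R\times[k]$ contains at least ten sites of $A$, and $P(R)=O(p^{10})$. This suffices, since $W(R)\le7TL$ by Lemma 8(a).

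Now let $\phi(R)>7T$. If $R$ is spanned, then Lemma 10 gives rectangles $S_1,\dots,S_j\subset R$, and the induction hypothesis applies to each of them. We bound the probabilities of two cases.

*Case 1: $j=1$.* Here $I(S_1)\cap I(R)$ holds and $T\le\phi(R)-\phi(S_1)\le7T$. There are at most $(7T+1)^4$ choices for $S_1$. For each of them, Lemma 9, the induction hypothesis and Lemma 8(a) give

$$\mathbb P\big(I(S_1)\cap I(R)\big)\le T^{-5}p^9e^{-W(R)}.$$

By (5), this case has probability at most $\frac12p^9e^{-W(R)}$.

*Case 2: $j\ge2$.* The droplets $Y_i$ are disjoint, so the events $I(S_1),\dots,I(S_j)$ occur disjointly. By (8), the monotonicity of $W$, and Lemma 8(a) and (b),

$$W(R)\le W(S_1)+\dots+W(S_j)+7TL.$$

There are at most $\phi(R)^4=O(p^{-4})$ choices for each $S_i$. By the van den Berg–Kesten inequality and the induction hypothesis, this case has probability at most

$$\sum_{j=2}^6\big(\phi(R)^4p^9\big)^je^{7TL-W(R)}=O(p^{10})\,e^{-W(R)}.$$

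For small $p$ this is at most $\frac12p^9e^{-W(R)}$, which completes the induction. $\square$

*Proof of Theorem 2.* Let $m\le\max\{a,b\}\le2m$. Then $T\le a+b\le4B/q$. By Lemma 8(c) and (3), for small $p$,

$$W(a,b)\ge2\sum_{i=1}^{\lfloor m/2\rfloor}g(qi+\eta)\ge\frac2q\int_{2\eta}^{B/3}g(z)\,dz\ge\frac{2(\lambda-\varepsilon)}q.$$

Part (a) now follows from Proposition 11.

In (b) there are boundedly many terms with $a+b<T$. Each is $O(p)$, because every droplet contains a site of $A$. By Proposition 11, the remaining terms add up to at most $m^6p^9=O(p^3)$. $\square$

## 5. Proof of Theorem 1

It remains to prove the lower bound. Fix $0<\varepsilon<\lambda/3$, take $k$ and $m$ from Theorem 2, and set

$$q=\frac{\lambda-3\varepsilon}{\log\log n},\qquad N=\lfloor e^{(\lambda-2\varepsilon)/q}\rfloor,\qquad K=\lceil q^{-2}\rceil.$$

Then $N\sim e^{\varepsilon/q}\log n$, and $N=(\log n)^{O(1)}$.

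Cut $\mathbb Z^3$ into the slabs $\mathbb Z^2\times\{(i-1)k+1,\dots,ik\}$, for $i\in\mathbb Z$, and give each slab threshold $2$ on its outer layers and $3$ elsewhere. A *block* is the intersection of $[2N]^2\times\mathbb Z$ with the union of $K$ consecutive slabs. A *chain* in a block is a sequence of $K$ disjoint subsets $Y_1,\dots,Y_K$ of the block with two properties:

- each $Y_i$ is a droplet of one of the slabs;
- for each $i<K$, the sets $Y_i$ and $Y_{i+1}$ lie in neighbouring slabs and are joined by an edge.

Whether a block contains a chain depends only on the sites of that block.

**Lemma 12.** *The probability that a given block contains a chain tends to $0$ as $n\to\infty$.*

*Proof.* Suppose first that the block contains a slab droplet of diameter at least $m$. By Lemma 5 it contains one of diameter between $m$ and $2m$. As $k<m$, this droplet spans a rectangle whose longer side is between $m$ and $2m$. By Theorem 2(a), the probability of this is at most

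$$K(2N)^2(2m)^2e^{-2(\lambda-\varepsilon)/q}\le16Km^2e^{-2\varepsilon/q}\to0.$$

Now consider a chain whose members all have diameter less than $m$. They span rectangles $R_1,\dots,R_K$, say of dimensions $a_i\times b_i$, and these $K$ spanning events occur disjointly. Fix the dimensions. There are at most $4KN^2$ choices for the slab and the position of $R_1$. Given those of $R_i$, there are two choices for the slab of $R_{i+1}$. Since $R_{i+1}$ meets $R_i$, it has at most

$$(a_i+a_{i+1}-1)(b_i+b_{i+1}-1)\le a_ib_i\,a_{i+1}b_{i+1}$$

possible positions. Apply the van den Berg–Kesten inequality and sum over the dimensions. By Theorem 2(b), the probability that such a chain exists is at most

$$4KN^2\Big(2\sum_{a,b\le m}a^2b^2P(a,b)\Big)^K\le4KN^2e^{-K}.$$

This tends to $0$, because $\log N\le1/q$. $\square$

*Proof of Theorem 1.* Suppose that $A$ percolates in $[n]^3$. Then $[n]^3$ is a droplet of $\mathbb Z^3$, so by Lemma 5 it contains a droplet $X$ of $\mathbb Z^3$ with $N\le\operatorname{diam}(X)\le2N$. At the cost of a factor $3n^3$ in the probability, we may assume that the smallest box containing $X$ has its lowest corner at $(1,1,1)$ and a longest side in the third direction. Thus $X\subset[2N]^3$, and $X$ meets each of the layers $1,\dots,N$. These layers contain $\lfloor N/(kK)\rfloor$ disjoint blocks. We claim that each of these blocks contains a chain.

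Restrict a legal ordering of $X$ to a slab $\Sigma$. A site in an outer layer of $\Sigma$ loses at most one earlier neighbour, and the other sites lose none. So the restricted ordering is legal for $\Sigma$, and the components of $X\cap\Sigma$ are droplets of $\Sigma$.

Since $X$ is connected, it contains a path which runs inside the block from its bottom layer to its top layer. Hence there is a sequence of these components in the block, each joined to the next by an edge, leading from the lowest slab to the highest. In a shortest such sequence the members are distinct, and hence disjoint, and consecutive members lie in neighbouring slabs. The sequence visits all $K$ slabs, so its first $K$ members form a chain. This proves the claim.

Disjoint blocks are independent. By Lemma 12, for large $n$,

$$\mathbb P(A\text{ percolates})\le3n^3\,2^{-\lfloor N/(kK)\rfloor}.$$

The right-hand side tends to $0$, since $N/(kK\log n)\sim q^2e^{\varepsilon/q}/k\to\infty$.

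Finally, $p\sim q$, the probability of percolation is increasing in $p$, and $\varepsilon$ may be taken arbitrarily small. Together with Theorem 6, this proves Theorem 1. $\square$
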